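\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=0.8in]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Shocks and optimal regularity for minimizers of\\ discontinuous Lagrangians induced by convex functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study local minimizers of the action $\int|\dot\gamma|^2+h(|\nabla f|^2(\gamma))$, where $f$ is an arbitrary lower semicontinuous $\lambda$-convex function on a Hilbert space and $\nabla f$ is its minimal subgradient. We prove that the potential has bounded variation along a minimizer, that the shocks are at most countable with square summable sizes, that the velocity has half a derivative in $L^2$, and that the Euler-Lagrange equation holds in a limiting sense. The estimates do not depend on the dimension. They apply to Monge-Amp\`ere gravitation with any number of particles, and to its continuum version. Examples in the plane show that the exponents are optimal and that classical partial $C^1$ regularity fails.
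\end{abstract}

\tableofcontents

\section{Introduction}
The action functional
\begin{equation}\label{action}
I_f(\gamma)=\int_0^T|\dot\gamma|^2+|\nabla f|^2(\gamma)
\end{equation}
plays a role in several theories. Its minimizers include the gradient flows of $f$ (see \cite{AGS}). Up to a factor and a null Lagrangian, it is the Freidlin-Wentzell rate function of a diffusion with drift $-\nabla f$. It is also an abstract version of the Schr\"odinger problem (see \cite{GLR}, \cite{MTV}). Finally, when
\begin{equation}\label{fK}
f=f_K:=-\tfrac12\dist_K^2
\end{equation}
for a suitable closed set $K$, it is the action of the Monge-Amp\`ere gravitational (MAG) model (see \cite{Brenier}, \cite{ABBmag}).

A natural setting for \eqref{action} is that of a $\lambda$-convex function on a Hilbert space, with $\nabla f$ the subgradient of least norm. The potential $|\nabla f|^2$ is then only lower semicontinuous. It may be infinite on a dense set, and it drops at corners of $f$, to which minimizers tend to stick. The stability of $I_f$ with respect to $f$ is well understood (see \cite{ABBgamma}, \cite{AB}), but the regularity of its minimizers is not. The general information available is the conservation of energy (see \cite{AAB}), which gives Lipschitz continuity if $|\nabla f|$ is locally bounded. Ambrosio, Baradat and Brenier point out this gap in \cite[Section 3]{ABBgamma}. In \cite[Section 2.1]{Col}, Colombo asks whether minimizers have any higher regularity, or at least satisfy some form of the Euler-Lagrange equation
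\begin{equation}\label{ELintro}
\ddot\gamma=\nabla^2f(\gamma)\nabla f(\gamma).
\end{equation}
Answers have been given for $f=f_K$ with $K$ finite. For particles on a line, minimizers are smooth out of finitely many times \cite{ABBmag}. For any finite $K\subset\R^d$, they are $C^{1,1}$ out of finitely many times \cite{Col}. The proof in \cite{Col} rests on the Voronoi cells of $K$ and on a positive gap between the values of the potential. It gives no bound that is uniform in the number of particles, and it has no analogue in the continuum.

This paper answers the question for every lower semicontinuous $\lambda$-convex function, in any dimension.

The paper is organized as follows. Section \ref{sec:frame} sets the framework. In subsection \ref{sub:action} we recall the Moreau-Yosida regularization and introduce, as in \cite{Col}, a potential shape $h$. In subsection \ref{sub:mag} we describe the MAG model and show that its formulation in the space of probability measures, proposed in \cite{Col}, fits in the Hilbertian setting. Section \ref{sec:main} contains the results. We call \emph{shock time} a discontinuity point of $t\mapsto\nabla f(\gamma(t))$. In subsection \ref{sub:shocks} we construct minimizers which delimit what can be true, and in subsection \ref{sub:reg} we prove the matching positive statements. For the functional \eqref{action}, Theorems \ref{thm:reg} and \ref{thm:EL} and Examples \ref{ex:rough} and \ref{ex:cantor} can be summarized as follows.

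\begin{thm*}[Optimal regularity]
Let $f$ be proper, lower semicontinuous and $\lambda$-convex on a separable Hilbert space, and let $\gamma$ be a local minimizer of $I_f$ with fixed endpoints. The following hold on compact subintervals of $(0,T)$, and on $[0,T]$ if $|\nabla f|$ is finite at the endpoints.
\begin{itemize}
\item[i)] $\gamma$ is Lipschitz and $|\nabla f|^2(\gamma)$ has bounded pointwise variation. The shock times are at most countable, and the sizes of the shocks are square summable.
\item[ii)] $\dot\gamma$ and $\nabla f(\gamma)$ belong to the Besov space $B^{1/2}_{2,\infty}$, and $\gamma$ is differentiable out of a set of Hausdorff dimension zero.
\item[iii)] $\gamma$ solves \eqref{ELintro} in the limiting and integrated sense of Theorem \ref{thm:EL}. In particular $e^{-\lambda t}|\dot\gamma+\nabla f(\gamma)|$ is nondecreasing and $e^{\lambda t}|\dot\gamma-\nabla f(\gamma)|$ is nonincreasing.
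\end{itemize}
The exponents $2$ in i) and $1/2$ in ii) are optimal. The shock times may be dense, $\ddot\gamma$ may fail to be a measure on every interval, and $\dot\gamma$ may be discontinuous on a set of positive measure even in the absence of shocks. Each of these phenomena occurs for some $f_K$ with $K\subset\R^3$ compact.
\end{thm*}

\noindent The estimates are dimension free. For MAG they are uniform in the number of particles and hold in the continuum (Corollary \ref{cor:mag}). For finite $K$ they turn the finiteness of the nondegenerate shocks of \cite{Col} into a bound on their number (Corollary \ref{cor:finite}).

Parts of the statement have precedents in two special cases. For smooth $f$, the monotonicity in iii) is a computation of Gentil, L\'eonard and Ripani \cite{GLR}, after Conforti \cite{Conforti}. For gradient flows, the monotonicity of the slope is classical \cite{Brezis}, and time regularity of order up to $3/2$ for evolution inequalities goes back to Savar\'e \cite{Savare}. A general minimizer solves no such evolution inequality, and our proofs use minimality instead.

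\section{Framework and motivations}\label{sec:frame}

\subsection{Actions induced by $\lambda$-convex functions}\label{sub:action}

\paragraph{Subgradients.}
Throughout, $H$ is a real separable Hilbert space with scalar product $x\cdot y$. The function $f:H\to(-\infty,+\infty]$ is proper, lower semicontinuous and $\lambda$-convex, which means that $f-\frac\lambda2|\cdot|^2$ is convex. We set $\kappa:=\max\{-\lambda,0\}$. The facts recalled here and in the next paragraph are standard (see \cite{Brezis}, \cite{AGS}, \cite[Section 2]{ABBgamma}).

The subdifferential $\partial f(x)$ is the closed convex set of those $\zeta$ such that $f(y)\ge f(x)+\zeta\cdot(y-x)+\frac\lambda2|y-x|^2$ for all $y$. It satisfies
\begin{equation}\label{mono}
(\zeta-\zeta')\cdot(x-x')\ge-\kappa|x-x'|^2\qquad\text{for }\zeta\in\partial f(x),\ \zeta'\in\partial f(x').
\end{equation}
We write $\nabla f(x)$ for its element of least norm, and set $|\nabla f|(x)=+\infty$ if it is empty. The function $|\nabla f|$ coincides with the descending slope $\limsup_{y\to x}[f(x)-f(y)]^+/|x-y|$.

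If $x_k\to x$ and $\zeta_k\in\partial f(x_k)$ is bounded, every weak cluster point $\zeta$ of $\zeta_k$ lies in $\partial f(x)$. Hence $(\zeta-\nabla f(x))\cdot\nabla f(x)\ge0$, and therefore
\begin{equation}\label{closed}
|\zeta_k-\nabla f(x)|^2\le|\zeta_k|^2-|\nabla f(x)|^2+o(1).
\end{equation}
Finally, if $I_f(\sigma)<\infty$ in \eqref{action}, then $f\circ\sigma$ is absolutely continuous with derivative $\nabla f(\sigma)\cdot\dot\sigma$.

\paragraph{Regularization.}
For $\tau>0$ with $\kappa\tau\le1/2$, let $f_\tau(x):=\min_y\{f(y)+|x-y|^2/(2\tau)\}$ and let $J_\tau x$ be the minimum point. Then:
\begin{itemize}
\item[M1)] $\nabla f_\tau(x)=(x-J_\tau x)/\tau\in\partial f(J_\tau x)$, and $J_\tau(x+\tau\zeta)=x$ for $\zeta\in\partial f(x)$.
\item[M2)] $J_\tau$ is $2$-Lipschitz, $\nabla f_\tau$ is $1/\tau$-Lipschitz, and $f_\tau$ is $\lambda_\tau$-convex, where $\lambda_\tau:=\lambda/(1+\lambda\tau)\ge-2\kappa$.
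\item[M3)] $|\nabla f_\tau(x)|\le2|\nabla f|(x)$, and $|\nabla f_\tau(x)|\to|\nabla f|(x)$ as $\tau\to0$, for every $x\in H$.
\item[M4)] $\partial_\tau f_\tau(x)=-\frac12|\nabla f_\tau(x)|^2$, and $\nabla f_{\tau+\epsilon}(x)=\nabla f_\tau(x-\epsilon\nabla f_{\tau+\epsilon}(x))$.
\end{itemize}
Applying \eqref{mono} to $x$ and $J_\tau x$ we also get, when $\partial f(x)\ne\emptyset$,
\begin{equation}\label{gain}
|\nabla f(x)-\nabla f_\tau(x)|^2\le|\nabla f(x)|^2-(1-2\kappa\tau)|\nabla f_\tau(x)|^2.
\end{equation}
To have a Hessian at every point, we add the usual Gaussian smoothing.

\begin{lem}[Smoothing]\label{lem:smooth}
There is $\tilde f_\tau\in C^1(H)$ with $|\nabla\tilde f_\tau-\nabla f_\tau|\le\tau$, whose gradient is Lipschitz and everywhere Gateaux differentiable. The operator $\nabla^2\tilde f_\tau(x)$ is symmetric, strongly continuous in $x$, and satisfies $\lambda_\tau\le\nabla^2\tilde f_\tau(x)\le1/\tau$.
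\end{lem}
\begin{proof}
Let $(e_k)_{k\ge1}$ be an orthonormal basis and $\Gamma=\sum_k2^{-k/2}\Gamma_ke_k$, where the $\Gamma_k$ are independent standard Gaussians. Set $\tilde f_\tau(x):=\mathbb E f_\tau(x+\tau^2\Gamma)$. Averaging preserves the convexity and Lipschitz bounds of M2), and $\mathbb E|\Gamma|\le1$ gives the error estimate. The partial derivatives
\[\partial_{e_k}\nabla\tilde f_\tau(x)=2^{k/2}\tau^{-2}\,\mathbb E\big[\Gamma_k\nabla f_\tau(x+\tau^2\Gamma)\big]\]
exist and are continuous. So $\tilde f_\tau$ is $C^2$ along the span of finitely many $e_k$. Since $\nabla\tilde f_\tau$ is Lipschitz, differentiability, symmetry and continuity extend to all directions by density.
\end{proof}

\paragraph{The functionals.}
We fix a potential shape $h\in C^1([0,+\infty))$ such that, for some $\theta\in(0,1]$,
\begin{equation}\label{shape}
h(0)=0,\qquad\theta\le h'\le1/\theta,
\end{equation}
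and put $h(+\infty)=+\infty$. From now on, for $\gamma\in H^1(0,T;H)$,
\[I_f(\gamma):=\int_0^T|\dot\gamma|^2+h(|\nabla f|^2(\gamma)).\]
We call $\gamma$ a \emph{local minimizer of radius $\rho>0$} if $I_f(\gamma)<\infty$ and $I_f(\gamma)\le I_f(\sigma)$ whenever $\sigma$ has the same endpoints and $\sup|\sigma-\gamma|\le\rho$. Global minimizers are local minimizers of radius $1$.

If $f$ is Lipschitz on bounded sets, as $f_K$ is, every $C^1$ shape with $h'>0$ reduces to \eqref{shape}: it suffices to subtract $h(0)$ and modify $h$ for large arguments. This is slightly more restrictive than the strict monotonicity assumed in \cite{Col}.

\subsection{Monge-Amp\`ere gravitation}\label{sub:mag}
For a nonempty closed set $K\subset H$, the function $f_K$ in \eqref{fK} is $(-1)$-convex and $|\nabla f_K|\le\dist_K$. In finite dimension, $\partial f_K(x)+x$ is the convex hull of the points of $K$ nearest to $x$ (see \cite[Section 3]{Col}). In this subsection $h=\id$, and $\pi:\R^d\to\T^d=\R^d/\mathbb Z^d$ is the projection.

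\paragraph{The discrete model.}
Fix distinct points $a_1,\dots,a_N\in\T^d$ and endow $H=(\R^d)^N$ with the norm $|y|^2=\frac1N\sum_i|y_i|^2$. Let $K$ be the set of $y$ such that $(\pi y_1,\dots,\pi y_N)$ is a permutation of $(a_1,\dots,a_N)$. The solutions of the $N$-particle MAG model are the local minimizers of $I_{f_K}$. Note that $\dist_K\le\sqrt d/2$, whatever $N$ is.

\paragraph{The continuum model.}
Fix any $\nu\in\mathscr P(\T^d)$ and set $f_\nu:=-\frac12W_2^2(\cdot,\nu)$. Following \cite[Section 2.2]{Col}, consider
\begin{equation}\label{Waction}
\int_0^T|\dot\mu_t|^2+|\nabla^-f_\nu|^2(\mu_t)\,dt,
\end{equation}
where $|\dot\mu_t|$ is the metric speed and $|\nabla^-f_\nu|$ the descending slope in $(\mathscr P(\T^d),W_2)$. Minimizers with given endpoints exist by compactness. By a theorem of Lisini \cite{Lisini}, every curve of finite action has a \emph{Lagrangian representation}. This is a probability measure $\mathbf P$ on paths $\omega\in H^1(0,T;\T^d)$, with time marginals $\mu_t$, such that $\int|\dot\omega(t)|^2d\mathbf P=|\dot\mu_t|^2$ for a.e.\ $t$.

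We now lift the problem to random variables, in the manner of P.-L.\ Lions. Let $\Omega=C([0,T];\T^d)\times[0,1]$ carry the atomless measure $\mathbf P\otimes\mathscr L^1$, and let $H=L^2(\Omega;\R^d)$. Write $\Pi Y$ for the law of $\pi\circ Y$, and put $K:=\Pi^{-1}(\nu)$. Let $X_t(\omega,\cdot)$ be the position at time $t$ of the lift of $\omega$ that starts in $[0,1)^d$.

\begin{prop}[Hilbertian lift]\label{prop:lift}
If $\mu$ is a local (or global) minimizer of \eqref{Waction}, then $X$ is a local (or global) minimizer of $I_{f_K}$ with the same action. Moreover $|\nabla f_K|(X_t)=|\nabla^-f_\nu|(\mu_t)$ for all $t$.
\end{prop}
\begin{proof}
The map $\Pi$ is $1$-Lipschitz, and for all $Y\in H$ and $\mu'\in\mathscr P(\T^d)$
\[W_2(\Pi Y,\mu')=\inf\{|Y-Y'|:\Pi Y'=\mu'\}.\]
Indeed, if $Y$ takes finitely many values, an optimal plan can be realized on its atomless level sets, and the general case follows by approximation. This identity gives $f_K=f_\nu\circ\Pi$ and $|\nabla f_K|=|\nabla^-f_\nu|\circ\Pi$. So $X$ and $\mu$ have the same action. A competitor for $X$ is mapped by $\Pi$ to a competitor for $\mu$, with no larger action and no larger uniform distance.
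\end{proof}

\section{The case of a general $\lambda$-convex function}\label{sec:main}

\subsection{Shock times}\label{sub:shocks}
Given a curve $\gamma$, we write $\xi(t):=\nabla f(\gamma(t))$. We will see that along a local minimizer $\xi$ is defined at every interior time. We set
\[j(t):=\limsup_{s\to t}|\xi(s)-\xi(t)|,\]
and we call $t$ a \emph{shock time}, of size $j(t)$, if $j(t)>0$. When $f=f_K$ with $K\subset\R^d$ finite, $\nabla f_K(x)=\eta(x)-x$ and $\eta$ takes finitely many values. Our shock times are then exactly the nondegenerate shock times of \cite{Col}.

The next two examples, both with $h=\id$, show how much is lost when $K$ is not finite. The first is a gradient flow. The idea of building a convex function around a prescribed orbit is taken from Durand-Cartagena and Lemenant \cite{DCL}, who treat $C^{1,\alpha}$ curves with $\alpha>1/2$.

\begin{ex}[Rough velocities and dense shocks]\label{ex:rough}
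Let $\vartheta:[0,1]\to[0,1]$ have finite quadratic variation. Equivalently, there is a nondecreasing $m$ with $m(0)=0$ and $|\vartheta(u)-\vartheta(t)|^2\le m(u)-m(t)$ for $t\le u$. Put
\[v:=e^{-m}(\cos\vartheta,\sin\vartheta),\qquad\gamma(t):=\int_0^tv,\qquad F(t):=-\int_0^t|v|^2.\]
Since $\cos x\ge e^{-x^2}$ on $[-1,1]$, we have $v(u)\cdot v(t)\ge|v(u)|^2$ for $u\ge t$. The opposite inequality holds for $u\le t$, because $|v|$ is nonincreasing. Hence, for all $s$ and $t$,
\[F(s)-F(t)+v(t)\cdot(\gamma(s)-\gamma(t))=\int_t^sv(u)\cdot(v(t)-v(u))\,du\ge0.\]
So the convex $1$-Lipschitz function
\[f(x):=\sup_{t\in[0,1]}\{F(t)-v(t)\cdot(x-\gamma(t))\}\]
satisfies $f(\gamma(t))=F(t)$ and $-v(t)\in\partial f(\gamma(t))$. For every $\sigma$ with the endpoints of $\gamma$, the chain rule gives
\[I_f(\sigma)\ge2f(\gamma(0))-2f(\gamma(1))=2\int_0^1|v|^2\ge I_f(\gamma).\]
Thus $\gamma$ is a global minimizer, and the choice $\sigma=\gamma$ shows that $\xi=-v$ a.e. We single out three choices of $\vartheta$.

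a) Let $\vartheta(t)=\frac12+\frac18\sum_{k\ge1}2^{-k/2}\cos(2^k\pi t)$. This function is $1/2$-H\"older, so we can take $m$ linear. On a dyadic interval $S$, the increments of all but finitely many terms are orthogonal, and the other terms are smooth. The term with $2^ks\in(1/2,1]$ then gives
\[\liminf_{s\to0^+}\frac1s\int_S|\dot\gamma(t+s)-\dot\gamma(t)|^2dt>0.\]
If the $1/2$-H\"older function $\dot\gamma$ had bounded variation near $S$, the integral would be $O(s^{3/2})$. So $\ddot\gamma$ is not a measure on any interval.

b) Let $\vartheta(t)=m(t)=\sum_{k:\,t_k<t}2^{-k}$, where $(t_k)_{k\ge1}$ is dense in $(0,1)$. Every $t_k$ is a shock time.

c) Let $\vartheta=\sum_ka_k\mathbf 1_{S_k}$, where the $S_k$ are disjoint closed intervals, $a_k\in(0,1]$ and $\sum a_k^2<\infty$. If the $S_k$ accumulate only at $1$, there is a shock of size at least $ca_k$ at an endpoint of each $S_k$. Hence $\sum_tj(t)^p$ can diverge for every $p<2$.
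\end{ex}

One might still expect $\dot\gamma$ to be continuous away from the shocks, as it is for gradient flows. This is false. A minimizer can follow a very shallow crease of $f$ and turn by a fixed angle, provided that the turn is spread over many scales.

\begin{ex}[Failure of partial $C^1$ regularity]\label{ex:cantor}
There are a Lipschitz $(-1)$-convex function $f$ on $\R^2$ and a global minimizer without shock times, whose velocity is essentially discontinuous at each point of a closed set of positive measure.

\emph{The function.} Let $Z\subset[0,1]$ be a Cantor set of positive measure containing $0$ and $1$, with gaps $(c_k-4r_k,c_k+4r_k)$. Take $\chi\in C_c^\infty((-4,4);[0,1])$ equal to $1$ on $[-3,3]$. For small $\delta,\epsilon_k>0$, define on $\R$
\begin{align*}
b_k(x)&:=\delta r_k^2\,\chi\Big(\frac{x-c_k}{r_k}\Big),&\ell_k(x)&:=\min\Big\{\frac14,\ \epsilon_k\log^+\frac{r_k}{|x|}\Big\},\\
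\psi_k(x)&:=\ell_k(x-c_k+r_k)-\ell_k(x-c_k-r_k),&g_k(x)&:=\int_0^xb_k(y)\Big(\int_0^y|\psi_k'|-\frac12\Big)dy.
\end{align*}
The function $\psi_k$ is Lipschitz, has zero mean and total variation $1$, and vanishes out of $[c_k-2r_k,c_k+2r_k]$. Let $\varphi_k(x):=\int_0^x\psi_k$, and let $b,\psi,g,\varphi$ be the sums over $k$. Then $|b|+|b'|+|b''|\le C\delta$, $g\in C^1$ and $|g'|\le b/2$. Since $b_k$ is constant on the support of $\varphi_k$, we have $(g_k\pm b_k\varphi_k)''\ge-|b_k'|/2$, whence $(g\pm b\varphi)''\ge-C\delta$.

Let $\varsigma$ be smooth, nondecreasing, equal to the identity on $[-1,1]$, and with $\varsigma'$ compactly supported. Set
\[f(x):=g(x_1)+b(x_1)|\varsigma(x_2)-\varphi(x_1)|+(|x_2|-1)^+.\]
This is the maximum of two $(-C\delta)$-convex Lipschitz functions. We fix $\delta$ so that $f$ is $(-1)$-convex and $b\le1$. Out of the graph of $\varphi$, moving vertically towards the graph shows that $|\nabla f|\ge b(x_1)$. On the graph, over a gap, $\partial f=\{(g'-sb\psi,sb):|s|\le1\}$, while $0\in\partial f$ at the other points. Hence, on the graph,
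\[\nabla f=\frac{g'}{1+\psi^2}\,(1,\psi),\qquad|\nabla f|\le\frac b2.\]
In particular $\nabla f$ is continuous along the graph.

\emph{Choice of $\epsilon_k$.} Writing $\psi_S$ for the mean of $\psi$ on $S$, we can arrange that
\begin{equation}\label{bmo}
\int_S|\psi-\psi_S|^2\le\frac25\int_Sb^2\qquad\text{for every bounded interval }S.
\end{equation}
Indeed, $\int\psi_k^2\le C\epsilon_k^2r_k$, and $\psi_k$ has $BMO$ seminorm at most $C\epsilon_k$, because $\log|x|\in BMO$. If $S$ lies in the $k$-th gap and meets the support of $\psi_k$, the left side of \eqref{bmo} is at most $C\epsilon_k^2\min\{|S|,r_k\}$, while $\int_Sb^2\ge\delta^2r_k^4\min\{|S|,r_k\}$. If $S$ lies in no gap, we bound the left side by $\int_S\psi^2$, and note that $\int_Sb_k^2\ge\delta^2r_k^5$ whenever $S$ meets the support of $\psi_k$. So it suffices to take $\epsilon_k$ a small multiple of $\delta r_k^2$.

\emph{Minimality.} Put $n:=\sqrt{1+|\nabla f|^2}$. Let $\gamma:[0,T]\to\R^2$ run along the graph from $(0,0)$ to $(1,0)$ with speed $|\dot\gamma|=n(\gamma)$. For every $\sigma$ with the same endpoints, $I_f(\sigma)+T\ge2\int n(\sigma)|\dot\sigma|$, with equality for $\gamma$. It is therefore enough to show that
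\begin{equation}\label{jacobi}
\int_0^Tn(\sigma)|\dot\sigma|\ge\Phi(1),\qquad\text{where }\Phi(x):=\int_0^xn(y,\varphi(y))\sqrt{1+\psi^2(y)}\,dy.
\end{equation}
At a.e.\ time at which $\sigma$ is on the graph, $(\Phi\circ\sigma_1)'\le n(\sigma)|\dot\sigma|$. Let $(s,t)$ be a maximal interval on which $\sigma$ is out of the graph. Let $S$ be the interval between $\sigma_1(s)$ and $\sigma_1(t)$, and $L:=|\sigma(t)-\sigma(s)|$. Since $\sqrt{1+b^2}\ge1+\frac25b^2$,
\[\int_s^tn(\sigma)|\dot\sigma|\ge L+\frac25\int_Sb^2.\]
On the graph $n\le1+b^2/8$, and $p\mapsto\sqrt{1+p^2}$ has second derivative at most $1$. So, by \eqref{bmo},
\[\int_S\Phi'\le\int_S\sqrt{1+\psi^2}+\frac15\int_Sb^2\le L+\frac12\int_S|\psi-\psi_S|^2+\frac15\int_Sb^2\le L+\frac25\int_Sb^2.\]
Summing the contributions gives \eqref{jacobi}.

The direction of $\dot\gamma$ is $(1,\psi)$, and in every gap $\psi$ takes both values $\pm1/4$ on intervals. Every neighborhood of a point of $Z$ contains a gap. Hence $\dot\gamma$ is essentially discontinuous at each point of $\gamma_1^{-1}(Z)$. This set has positive measure, since $\gamma_1$ is Lipschitz.
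\end{ex}

Both examples can be realized by distance functions. We use the classical device that exhibits a power diagram as a section of a Voronoi diagram.

\begin{prop}[Realization by distance functions]\label{prop:K}
Let $f:\R^2\to\R$ be $L$-Lipschitz and $(-1)$-convex, and let $\gamma$ be a local minimizer of $I_f$. There is a compact $K\subset\R^3$ such that $(\gamma,0)$ is a local minimizer of $I_{f_K}$ and $\nabla f_K(\gamma,0)=(\nabla f(\gamma),0)$.
\end{prop}
\begin{proof}
Let $D$ be a closed disc containing the $2$-neighborhood of $\gamma$. Let $K$ consist of the points $(y+\zeta,\pm k)$ with $y\in D$, $\zeta\in\partial f(y)$ and $k=(R^2-|\zeta|^2-2f(y))^{1/2}$. Here $R$ is so large that always $k\ge L+1$. We have
\[-\tfrac12|(x,0)-(y+\zeta,\pm k)|^2=f(y)+\zeta\cdot(x-y)-\tfrac12|x-y|^2-\tfrac12R^2\le f(x)-\tfrac12R^2,\]
with equality if $y=x$. So $f_K(\cdot,0)=f-R^2/2$ on $D$, and $(\zeta,0)\in\partial f_K(x,0)$ for $x\in D$ and $\zeta\in\partial f(x)$. Since $f_K$ is even in $x_3$, it follows that $\nabla f_K(x,0)=(\nabla f(x),0)$ in the interior of $D$. If $0<|x_3|\le1$, all nearest points of $K$ lie on the same side of the plane, so $|\nabla f_K|\ge L$. Therefore projecting a competitor close to $(\gamma,0)$ on the plane does not increase its action.
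\end{proof}

\subsection{Regularity results}\label{sub:reg}
In this subsection $f$ and $h$ are as in subsection \ref{sub:action}, and $\gamma$ is a local minimizer of radius $\rho$ such that
\begin{equation}\label{M}
I_f(\gamma)+|\nabla f|^2(\gamma(0))+|\nabla f|^2(\gamma(T))\le M<\infty.
\end{equation}
The letter $C$ denotes constants depending only on $\kappa,\theta,T,\rho,M$. We write $\Var u:=\sup\sum_i|u(t_{i+1})-u(t_i)|$ for the pointwise variation on $[0,T]$.

\begin{thm}[Shocks and optimal regularity]\label{thm:reg}
The following hold.
\begin{itemize}
\item[i)] $|\dot\gamma|\le C$ a.e., $\xi(t)$ is defined for every $t\in[0,T]$, and $\Var|\xi|^2\le C$.
\item[ii)] $\sum_{t\in[0,T]}j(t)^2\le C$. In particular the shock times are at most countable.
\item[iii)] For every $s\in(0,T)$,
\[\int_0^{T-s}|\dot\gamma(t+s)-\dot\gamma(t)|^2+|\xi(t+s)-\xi(t)|^2\,dt\le Cs.\]
\item[iv)] For each $\alpha\in(0,1/2)$ and all $t$ out of a set of Hausdorff dimension at most $2\alpha$, the derivative $\dot\gamma(t)$ exists and $\gamma(t+s)=\gamma(t)+s\dot\gamma(t)+O(|s|^{1+\alpha})$. In particular $\gamma$ is differentiable out of a set of dimension zero.
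\end{itemize}
\end{thm}

By Example \ref{ex:rough}, the exponents in ii) and iii) are optimal. The same example shows that the Euler-Lagrange equation cannot hold as an identity between functions or measures. It does survive as a limit, and in integrated form. To explain the latter, note that for smooth $f$ the vectors
\[p:=\dot\gamma+\xi,\qquad q:=\dot\gamma-\xi\]
turn \eqref{ELintro} into the pair of mutually adjoint linear equations $\dot p=\nabla^2f(\gamma)p$ and $\dot q=-\nabla^2f(\gamma)q$.

\begin{thm}[Euler-Lagrange equation]\label{thm:EL}
There are $\tau_k\to0$ and curves $z_k\to\gamma$ in $H^1(0,T;H)$ such that the following hold, with $\zeta_k:=\nabla\tilde f_{\tau_k}(z_k)$ and $A_k:=\nabla^2\tilde f_{\tau_k}(z_k)$.
\begin{itemize}
\item[i)] $\zeta_k\to\xi$ in $L^2$, and $\ddot\gamma=\lim_kh'(|\zeta_k|^2)A_k\zeta_k$ in $H^{-1}$.
\item[ii)] $|\dot\gamma|^2-h(|\xi|^2)$ is a.e.\ constant, and $(f\circ\gamma)''\ge\lambda\big(|\dot\gamma|^2+h'(|\xi|^2)|\xi|^2\big)$ in distributions.
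\item[iii)] Let $h=\id$. For $s\le t$ let $U_k(t,s)$ solve $\partial_tU_k=-A_k(t)U_k$ with $U_k(s,s)=\id$, and let $U(t,s)$ be any cluster point of $U_k(t,s)$ in the weak operator topology. Then $\|U(t,s)\|\le e^{-\lambda(t-s)}$ and, for all $s<t$ out of a null set of times,
\[q(t)=U(t,s)q(s),\qquad p(s)=U(t,s)^*p(t).\]
In particular, out of that null set, $e^{-\lambda t}|p|$ is nondecreasing and $e^{\lambda t}|q|$ is nonincreasing.
\end{itemize}
\end{thm}

\begin{oss}[Arbitrary endpoints]
Assumption \eqref{M} is not needed for interior regularity. Every local minimizer has times $a\in(0,\epsilon)$ and $b\in(T-\epsilon,T)$ at which $|\nabla f|^2(\gamma)\le I_f(\gamma)/(\theta\epsilon)$. Its restriction to $[a,b]$ is a local minimizer to which both theorems apply.
\end{oss}

\begin{oss}
By Example \ref{ex:cantor}, differentiability in point iv) of Theorem \ref{thm:reg} cannot be upgraded to continuity of the derivative. We do not know whether the set where $\gamma$ is not differentiable must be countable.
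\end{oss}

\begin{cor}[Monge-Amp\`ere gravitation]\label{cor:mag}
\leavevmode
\begin{itemize}
\item[i)] For a global minimizer $\gamma$ of the $N$-particle model, Theorem \ref{thm:reg} holds with $C$ depending only on $d$, $T$ and a bound for $|\gamma(T)-\gamma(0)|$, and not on $N$.
\item[ii)] Let $\mu$ be a global minimizer of \eqref{Waction}, for any $\nu$ and any endpoints, and let $\mathbf P$ be any Lagrangian representation. Then, with $C=C(d,T)$,
\[|\dot\mu_t|\le C,\qquad\Var|\nabla^-f_\nu|^2(\mu_\cdot)\le C,\qquad\int\!\!\int_0^{T-s}|\dot\omega(t+s)-\dot\omega(t)|^2\,dt\,d\mathbf P\le Cs.\]
The field $t\mapsto\nabla f_K(X_t)\in L^2(\Omega;\R^d)$ is continuous out of a countable set, and $\mathbf P$-a.e.\ trajectory belongs to $H^\beta(0,T)$ for all $\beta<3/2$.
\end{itemize}
\end{cor}
\begin{proof}
In both cases the slope is at most $\sqrt d/2$. Comparison with a segment in i), and with a geodesic in ii), bounds $M$. We then apply Theorem \ref{thm:reg}, using Proposition \ref{prop:lift} in case ii). For the last claim, integrate the translation estimate against $s^{-1-2\alpha}ds$ with $\alpha<1/2$ and use Fubini's theorem.
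\end{proof}

\begin{cor}[Number of shocks]\label{cor:finite}
Let $K\subset\R^d$ be finite, and let $\beta$ be the least squared distance between two distinct values of $\nabla f_K+\id$. A local minimizer of $I_{f_K}$ has at most $C/\beta$ shock times.
\end{cor}
\noindent Indeed, $j(t)^2\ge\beta$ at every shock time.

We now outline the proofs. If $f$ is smooth and convex and $A=\nabla^2f(\gamma)$, a minimizer satisfies
\[\frac d{dt}(\dot\gamma\cdot\xi)=A\dot\gamma\cdot\dot\gamma+h'(|\xi|^2)\,A\xi\cdot\xi.\]
Both terms on the right are nonnegative, so their integrals are bounded by boundary terms. This controls $\frac d{dt}|\xi|^2=2A\xi\cdot\dot\gamma$. It does not control $\ddot\gamma=h'A\xi$, unless $A$ is bounded from above. We proceed in three steps.

\noindent\textbf{\underline{Step 1}}. Up to an error $O(\tau)$, the curve $\gamma$ minimizes the action of $f_\tau$.

\noindent\textbf{\underline{Step 2}}. By Ekeland's principle, there is then an almost critical curve for the regularized action within $\sqrt\tau$ of $\gamma$ in $H^1$. Along it $A\le1/\tau$, so after a small correction its acceleration is $O(\tau^{-1/2})$ in $L^2$. These two rates together give half a derivative.

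\noindent\textbf{\underline{Step 3}}. The curves of Step 2 may miss a corner of $f$ that $\gamma$ touches for a single instant, so they do not detect all shocks. For the pointwise statements we study instead the map $(\tau,t)\mapsto\nabla f_\tau(\gamma(t))$. Monotonicity of $\partial f$ in its two diagonal directions bounds the variation of its squared norm.

\paragraph{Two lemmas.}
From now on, ``small $\tau$'' means $\tau\le\tau_0$, where $\tau_0$ depends on the same data as $C$, and $\|\cdot\|$ is the $L^2$ norm in time. We extend $\gamma$ to a curve $\gamma_\tau$ on $S_\tau:=[-\tau,T+\tau]$ by
\[\gamma_\tau(t):=\gamma(0)-t\xi(0)\quad\text{for }t\le0,\qquad\gamma_\tau(t):=\gamma(T)+(t-T)\xi(T)\quad\text{for }t\ge T.\]
By M1), at the two ends of $S_\tau$ the curve $J_\tau\gamma_\tau$ equals $\gamma(0)$ and $\gamma(T)$, while $\nabla f_\tau(\gamma_\tau)$ equals $\xi(0)$ and $\xi(T)$. Let $\mathcal A_\tau$ be the set of $z\in\gamma_\tau+H_0^1(S_\tau;H)$ with $\sup|z-\gamma_\tau|\le\rho/2$, and put
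\[\G_\tau(z):=\int_{S_\tau}|\dot z|^2+h(|\nabla f_\tau(z)|^2).\]
The competitors in the first lemma combine the resolvent, boundary layers and a rescaling of time, as do the recovery sequences of \cite{ABBgamma}. Here we keep the terms that are discarded there.

\begin{lem}[Almost minimality]\label{lem:almost}
For small $\tau$,
\begin{equation}\label{almost}
I_f(\gamma)-C\tau\le\inf_{\mathcal A_\tau}\G_\tau\le\G_\tau(\gamma_\tau)\le I_f(\gamma)+C\tau.
\end{equation}
Moreover the function $\xi_\tau:=\nabla f_\tau(\gamma)$ satisfies, on $[0,T]$,
\begin{equation}\label{dissip}
\int|\xi|^2-|\xi_\tau|^2\le C\tau,\qquad\|\xi-\xi_\tau\|^2\le C\tau,\qquad\|\dot\xi_\tau\|^2\le\frac C\tau,\qquad\int\dot\xi_\tau\cdot\dot\gamma\le C.
\end{equation}
\end{lem}
\begin{proof}
Let $d_\tau:=|\xi|^2-(1-2\kappa\tau)|\xi_\tau|^2$, which is at least $|\xi-\xi_\tau|^2$ by \eqref{gain}. By \eqref{shape} and M3), a.e.\ on $[0,T]$,
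\[h(|\xi_\tau|^2)\le h(|\xi|^2+2\kappa\tau|\xi_\tau|^2)-\theta d_\tau\le h(|\xi|^2)+C\tau|\xi|^2-\theta d_\tau.\]
On the two added intervals, $|\dot\gamma_\tau|$ and $|\nabla f_\tau(\gamma_\tau)|$ are at most $2\sqrt M$, by M2). Hence
\begin{equation}\label{upper}
\G_\tau(\gamma_\tau)\le I_f(\gamma)+C\tau-\theta\int_0^Td_\tau.
\end{equation}

For the lower bound it suffices to consider $z\in\mathcal A_\tau$ with $\G_\tau(z)\le M+1$. Write $z=y+\tau\zeta$, where $y=J_\tau z$ and $\zeta=\nabla f_\tau(z)\in\partial f(y)$. By \eqref{mono}, $e:=\dot y\cdot\dot\zeta+\kappa|\dot y|^2\ge0$ a.e., and
\[|\dot z|^2=(1-2\kappa\tau)|\dot y|^2+2\tau e+\tau^2|\dot\zeta|^2.\]
Since $|\nabla f|(y)\le|\zeta|$ and $\|\dot y\|\le2\|\dot z\|\le C$, we obtain
\[\int_{S_\tau}|\dot y|^2+h(|\nabla f|^2(y))\le\G_\tau(z)+C\tau-\tau\int_{S_\tau}(e+\tau|\dot\zeta|^2).\]
Let $\ell:[0,T]\to S_\tau$ be the increasing affine bijection, and $\sigma:=y\circ\ell$. This curve has the endpoints of $\gamma$, and $I_f(\sigma)$ exceeds the left side above by at most $C\tau$. Moreover
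\[\sup|\zeta|^2\le|\xi(0)|^2+2\|\zeta\|\,\|\dot\zeta\|\le C/\tau,\qquad|\ell(t)-t|\le\tau,\qquad\|\dot\gamma_\tau\|\le C.\]
Therefore
\[|\sigma(t)-\gamma(t)|\le\tau\sup|\zeta|+\rho/2+|\gamma_\tau(\ell(t))-\gamma_\tau(t)|\le\rho/2+C\sqrt\tau\le\rho.\]
The minimality of $\gamma$ now gives
\begin{equation}\label{lower}
I_f(\gamma)\le\G_\tau(z)+C\tau-\tau\int_{S_\tau}(e+\tau|\dot\zeta|^2),
\end{equation}
and \eqref{almost} follows. For $z=\gamma_\tau$, inequalities \eqref{upper} and \eqref{lower} yield $\int d_\tau\le C\tau$ and $\int(e+\tau|\dot\zeta|^2)\le C$. Since $\dot\zeta\cdot\dot z\le e+\tau|\dot\zeta|^2$, this proves \eqref{dissip}.
\end{proof}

Deriving optimality conditions from a smoothed problem is a classical method in the control of variational inequalities (see \cite{Barbu}). The second lemma does so with rates, and with no compactness assumption.

\begin{lem}[Almost critical curves]\label{lem:crit}
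Let $\tau$ be small and $\sqrt\tau\le\epsilon\le\tau^{1/4}$. There are $z\in\mathcal A_\tau$ and $w\in H^1(S_\tau;H)$ with the following properties, where
\[\zeta:=\nabla\tilde f_\tau(z),\qquad A:=\nabla^2\tilde f_\tau(z),\qquad B:=A+2\kappa,\qquad a:=h'(|\zeta|^2),\qquad r:=w-\dot z.\]
\begin{itemize}
\item[i)] $\dot w=aA\zeta$ and $\dot\zeta=A(w-r)$.
\item[ii)] $\|\dot z-\dot\gamma_\tau\|\le\epsilon$, $\|r\|\le C\tau/\epsilon$, and $\int|\dot z|^2+h(|\zeta|^2)\le I_f(\gamma)+C\tau$.
\item[iii)] $\sup(|w|+|\zeta|)\le C$ and $\|\dot w\|^2\le C/\tau$.
\item[iv)] $\int Br\cdot r\le C\tau/\epsilon^2$ and $\int|Ar\cdot w|+|Ar\cdot\zeta|\le C\sqrt\tau/\epsilon$.
\end{itemize}
\end{lem}
\begin{proof}
Define $\tilde\G_\tau$ like $\G_\tau$, with $\tilde f_\tau$ in place of $f_\tau$. By Lemma \ref{lem:smooth} and \eqref{shape}, the two functionals differ by at most $C\tau$ wherever one of them is at most $M+1$. So \eqref{almost} holds for $\tilde\G_\tau$ too.

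The set $\mathcal A_\tau$ is complete for the distance $\|\dot z-\dot z'\|$, and $\tilde\G_\tau$ is continuous on it. Ekeland's principle \cite{Ekeland} provides $z\in\mathcal A_\tau$ with $\tilde\G_\tau(z)\le\tilde\G_\tau(\gamma_\tau)$, $\|\dot z-\dot\gamma_\tau\|\le\epsilon$, and
\[\tilde\G_\tau(z')\ge\tilde\G_\tau(z)-C\frac\tau\epsilon\,\|\dot z'-\dot z\|\qquad\text{for all }z'\in\mathcal A_\tau.\]
For small $\tau$ we have $\sup|z-\gamma_\tau|\le C\epsilon<\rho/2$, so all small variations are admissible. Thus
\[\Big|\int\dot z\cdot\dot u+aA\zeta\cdot u\Big|\le C\frac\tau\epsilon\|\dot u\|\qquad\text{for all }u\in H_0^1(S_\tau;H).\]
By the Riesz theorem the integral equals $-\int r\cdot\dot u$ for some $r$ with $\|r\|\le C\tau/\epsilon$. Setting $w:=\dot z+r$ gives the first equation in i), and the second is the chain rule. This proves i) and ii). In particular $\|w\|+\|\zeta\|\le C$.

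Since $0\le B\le2/\tau$, we have $\int Br\cdot r\le C\tau/\epsilon^2$. Put
\[D:=\int Bw\cdot w+B\zeta\cdot\zeta.\]
The Cauchy-Schwarz inequality for $B$ gives
\begin{equation}\label{errors}
\int|Ar\cdot w|+|Ar\cdot\zeta|\le C\frac{\sqrt\tau}\epsilon(1+\sqrt D)\le C(1+\sqrt D).
\end{equation}
From i) we compute
\begin{align}
\frac d{dt}\big(|w|^2-h(|\zeta|^2)\big)&=2aAr\cdot\zeta,\label{energy}\\
\frac d{dt}(w\cdot\zeta)&=Aw\cdot w+aA\zeta\cdot\zeta-Ar\cdot w.\label{virial}
\end{align}
The function $|w|^2-h(|\zeta|^2)$ is bounded in $L^1$. By \eqref{energy} and \eqref{errors}, it is then bounded everywhere by $C(1+\sqrt D)$. At the ends of $S_\tau$ we know that $|\zeta|\le\sqrt M+\tau$, so there $|w|^2\le C(1+\sqrt D)$. Integrating \eqref{virial} we find $\theta D\le C(1+\sqrt D)$. Hence $D\le C$, and iv) follows from \eqref{errors}.

Next, $\frac d{dt}|w|^2=2aA\zeta\cdot w$ has $L^1$ norm at most $C(1+D)$. So $\sup|w|\le C$, and the bound on the energy gives $\sup|\zeta|\le C$. Finally $|B\zeta|^2\le\frac2\tau B\zeta\cdot\zeta$, whence $\|\dot w\|^2\le C(1+D/\tau)\le C/\tau$.
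\end{proof}

\paragraph{Proof of the regularity result.}
\begin{proof}[Proof of Theorem \ref{thm:reg}]
\textbf{\underline{Step 1}}. (Lipschitz continuity and point iii)).

\noindent Lemma \ref{lem:crit} with $\epsilon=\sqrt\tau$ gives, on $[0,T]$,
\[\|\dot\gamma-w\|\le C\sqrt\tau,\qquad\|\dot w\|\le C/\sqrt\tau,\qquad|w|\le C.\]
Letting $\tau\to0$ we get $|\dot\gamma|\le C$ a.e. For $s\le\tau_0$ we choose $\tau=s$ and obtain
\[\|\dot\gamma(\cdot+s)-\dot\gamma\|_{L^2(0,T-s)}\le2\|\dot\gamma-w\|+s\|\dot w\|\le C\sqrt s.\]
By \eqref{dissip}, the same argument applies to $\xi$, with $\xi_s$ in place of $w$. For $s>\tau_0$ the estimate follows from $\|\dot\gamma\|+\|\xi\|\le C$.

\medskip
\noindent\textbf{\underline{Step 2}}. (Bounded variation of the slope).

\noindent Let $\zeta(\tau,t):=\xi_\tau(t)=\nabla f_\tau(\gamma(t))$. By Step 1, M2) and M4), this map is locally Lipschitz on $(0,\tau_0)\times[0,T]$. It is therefore differentiable a.e., since Rademacher's theorem holds for maps with values in a Hilbert space. The function $f_\tau(\gamma(t))$ has partial derivatives $-\frac12|\zeta|^2$ in $\tau$ and $\zeta\cdot\dot\gamma$ in $t$. Equality of its mixed distributional derivatives gives
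\begin{equation}\label{mixed}
\partial_\tau\zeta\cdot\dot\gamma=-\partial_t\zeta\cdot\zeta\qquad\text{a.e.}
\end{equation}
Let $y:=\gamma-\tau\zeta$, so that $\zeta\in\partial f(y)$. Put $\partial_\pm:=\partial_t\pm\partial_\tau$ and $u_\pm:=\dot\gamma\mp\zeta$. Then $\partial_\pm y=u_\pm-\tau\partial_\pm\zeta$, and \eqref{mono} gives $\partial_\pm\zeta\cdot\partial_\pm y\ge-\kappa|\partial_\pm y|^2$ a.e. Hence
\[\partial_\pm\zeta\cdot u_\pm\ge(\tau-2\kappa\tau^2)|\partial_\pm\zeta|^2-2\kappa|u_\pm|^2\ge-4\kappa(|\dot\gamma|^2+|\zeta|^2).\]
By \eqref{mixed}, the left side equals $\partial_t\zeta\cdot\dot\gamma-\partial_\tau\zeta\cdot\zeta\mp2\partial_t\zeta\cdot\zeta$. Using both signs, we arrive at
\[\big|\partial_t|\zeta|^2\big|\le\partial_t\zeta\cdot\dot\gamma-\tfrac12\partial_\tau|\zeta|^2+4\kappa(|\dot\gamma|^2+|\zeta|^2).\]
We integrate over $(\tau,2\tau)\times(0,T)$. The last estimate in \eqref{dissip} and M3) give
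\[\int_\tau^{2\tau}\Var|\xi_{\tau'}|^2\,d\tau'\le C\tau+\frac12\int_0^T|\xi_\tau|^2-|\xi_{2\tau}|^2.\]
By \eqref{gain} and M3), $|\xi_\tau|^2\le(1+C\tau)|\xi|^2$. So the first estimate in \eqref{dissip}, at $2\tau$, bounds the right side by $C\tau$. There is thus a sequence $\tau_k\to0$ with $\Var|\xi_{\tau_k}|^2\le C$. Since $|\xi_{\tau_k}(0)|^2\le4M$, these functions are uniformly bounded. By M3) they converge to $|\nabla f|^2(\gamma(t))$ at \emph{every} $t$. The limit is therefore finite everywhere and has variation at most $C$. This proves i).

\medskip
\noindent\textbf{\underline{Step 3}}. (The shocks).

\noindent Since $\xi$ is bounded, \eqref{closed} gives
\[j(t)^2\le\limsup_{s\to t}|\xi(s)|^2-|\xi(t)|^2.\]
The sum of the right side over any finite set of times is at most $\Var|\xi|^2$. This proves ii).

\medskip
\noindent\textbf{\underline{Step 4}}. (The exceptional set).

\noindent Divide $[0,T]$ into $2^k$ equal closed intervals $Q$, and let $Q^*$ be the union of $Q$ and its neighbors. Let $v_Q$ be the mean of $\dot\gamma$ on $Q^*$, and $E(Q)$ the mean of $|\dot\gamma-v_Q|^2$ on $Q^*$. By iii),
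\[\sum_QE(Q)=\sum_Q\frac1{2|Q^*|^2}\int_{Q^*}\!\int_{Q^*}|\dot\gamma(t)-\dot\gamma(t')|^2\,dt\,dt'\le C4^k\int_0^{3T2^{-k}}s\,ds\le C.\]
Thus at most $C4^{\alpha k}$ intervals of generation $k$ have $E(Q)>4^{-\alpha k}$. The points lying in infinitely many such intervals form a set of Hausdorff dimension at most $2\alpha$.

Let $t$ be any other point, and let $Q_k\ni t$ be nested intervals of generation $k$. For large $k$ we have $|v_{Q_{k+1}}-v_{Q_k}|\le C2^{-\alpha k}$. So $v_{Q_k}$ has a limit $v$, and the mean of $|\dot\gamma-v|$ on $Q_k^*$ is $O(2^{-\alpha k})$. Since $Q_k^*$ contains all times within $T2^{-k}$ of $t$, we get $\gamma(t+s)=\gamma(t)+sv+O(|s|^{1+\alpha})$. The last claim of iv) follows because $\alpha$ can be taken arbitrarily small.
\end{proof}

\paragraph{Proof of the Euler-Lagrange equation.}
\begin{proof}[Proof of Theorem \ref{thm:EL}]
We apply Lemma \ref{lem:crit} with $\tau=\tau_k\to0$ and $\epsilon=\tau_k^{1/4}$, and restrict all curves to $[0,T]$. Then $z_k\to\gamma$ in $H^1$ and $w_k\to\dot\gamma$ in $L^2$. So $\dot w_k\to\ddot\gamma$ in $H^{-1}$, which is the equation in i).

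We check that $\zeta_k\to\xi$. For each $t$, the bounded vectors $\nabla f_{\tau_k}(z_k(t))=\zeta_k(t)+O(\tau_k)$ are subgradients of $f$ at the points $J_{\tau_k}z_k(t)$, which converge to $\gamma(t)$. By \eqref{closed},
\begin{equation}\label{strong}
|\zeta_k(t)-\xi(t)|^2\le|\zeta_k(t)|^2-|\xi(t)|^2+o(1).
\end{equation}
In particular $\liminf_k|\zeta_k|\ge|\xi|$ pointwise. On the other hand, point ii) of Lemma \ref{lem:crit} gives $\limsup_k\int h(|\zeta_k|^2)\le\int h(|\xi|^2)$. Hence $h(|\zeta_k|^2)\to h(|\xi|^2)$ in $L^1$. Passing to a subsequence and using \eqref{strong} again, we have $\zeta_k\to\xi$ and $w_k\to\dot\gamma$ at all times out of a null set. Since $\zeta_k$ is bounded, it also converges in $L^2$.

By point iv) of Lemma \ref{lem:crit}, the terms containing $r_k$ in \eqref{energy} and \eqref{virial} tend to zero in $L^1$. We pass to the limit in both identities, using $A_k\ge\lambda_{\tau_k}$ and $(f\circ\gamma)'=\dot\gamma\cdot\xi$. This gives ii).

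Let now $h=\id$, and put $p_k:=w_k+\zeta_k$ and $q_k:=w_k-\zeta_k$. By point i) of Lemma \ref{lem:crit},
\[\dot p_k=A_kp_k-A_kr_k,\qquad\dot q_k=-A_kq_k+A_kr_k.\]
The family $A_k(t)$ is bounded and strongly continuous in $t$. So $U_k$ is well defined, and $\|U_k(t,s)\|\le e^{-\lambda_{\tau_k}(t-s)}$. Fix $s$. The difference $e(t):=q_k(t)-U_k(t,s)q_k(s)$ vanishes at $s$ and solves $\dot e=-A_ke+A_kr_k$. Hence
\[\frac d{dt}\frac{|e|^2}2=-B_ke\cdot e+B_kr_k\cdot e+2\kappa(|e|^2-r_k\cdot e)\le\frac14B_kr_k\cdot r_k+3\kappa|e|^2+\kappa|r_k|^2.\]
Gronwall's lemma and Lemma \ref{lem:crit} give $|e(t)|^2\le C\sqrt{\tau_k}$. Since $\partial_sU_k(t,s)^*=A_k(s)U_k(t,s)^*$, the same computation with time reversed gives $|p_k(s)-U_k(t,s)^*p_k(t)|^2\le C\sqrt{\tau_k}$. For $s<t$ out of the null set above, we conclude that
\[U_k(t,s)q(s)\to q(t),\qquad U_k(t,s)^*p(t)\to p(s).\]
These relations and the bound on the norm pass to every weak cluster point, which proves iii).
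\end{proof}

\end{document}
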